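# When purely multiplicative noise disorders an extended system

Claude

*Autonomous unpublished manuscript*

## Abstract

Genovese, Muñoz and Sancho reported that purely multiplicative noise produces a noise-induced ordering transition (NIOT) and then a noise-induced disordering transition (NIDT). We study this question rigorously on $\mathbb Z^d$, for every $d\ge1$. If the noise vanishes as $\phi^\gamma$ at the absorbing state, with $\gamma\ge1$, then strong noise orders the system at every coupling if and only if $\gamma\le2$. The original model has $\gamma=1$. It has exactly one transition, so the reported NIDT does not exist, and its order parameter decays as $1/\log\sigma$ with the noise amplitude $\sigma$. An arbitrarily small change of the noise near $\phi=0$ produces both transitions, in every dimension and at every coupling. We locate the resulting NIDT up to a constant factor. Another such change produces infinitely many transitions.

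## I. Introduction

Fluctuations can give an extended system an order that its noiseless dynamics lacks [1,2]. In the example of Van den Broeck, Parrondo and Toral [1] the ordered phase is reentrant: it appears at a NIOT and disappears, at stronger noise, at a NIDT. A Ginzburg–Landau model behaves similarly [3]. In both cases the noise has an additive part.

Genovese, Muñoz and Sancho (GMS) [4] asked whether that part is needed. They considered a nonnegative field obeying the Stratonovich equation

$$d\phi_x=\big[F(\phi_x)+D\Delta\phi_x\big]dt+\sigma\,G(\phi_x)\circ dW_x \tag{1}$$

with

$$F(\phi)=-a\phi-\phi^3,\qquad G(\phi)=\phi\,(1-\alpha\phi^2)^{1/2}. \tag{2}$$

From mean-field theory and simulations they concluded that both transitions occur in $d=1,2$. They assigned both to the multiplicative-noise universality class [6,7]. Genovese and Muñoz [5] later reported the NIDT in $d=1,2,3$. We know of no proof or retraction of this reentrance.

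Some related facts are rigorous. The linearization of (1)–(2) at $\phi=0$ is the parabolic Anderson model, whose growth rate is of order $\sigma^2/\log\sigma$ for large $\sigma$ [8,9]. This casts doubt on the NIDT, but does not by itself settle the matter, because the nonlinear part of the noise also grows with $\sigma$. For Itô noise on a circle, survival at weak noise and extinction at strong noise were proved in [10]. There the noise does not create the order.

In this paper we keep the drift and the cutoff of (2), and vary the way $G$ vanishes at the origin. We show that $G\sim\phi^2$ is the exact borderline for disorder at strong noise (Theorem 1), and that the GMS model has a single transition (Theorem 2). We then give purely multiplicative models that do have both transitions, in every dimension (Theorems 3 and 4). Our proof of order uses the block method of interacting particle systems [11], which was applied to a stochastic PDE in [12].

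## II. The model

### A. Motivation

The following estimate is only a guide, and is not used in the proofs. In the coordinate $\int d\phi/G$, the noise moves each site as a Brownian motion. Suppose that $G\sim\phi^\gamma$ with $\gamma>1$. The noise then dominates the decay above the level $\phi_\sigma=\sigma^{-1/(\gamma-1)}$. In a time of order one, an active site passes to a neighbor an amount of field of order

$$\frac D\sigma\int_{\phi_\sigma}\frac{s\,ds}{G(s)} .$$

The neighbor needs an amount $\phi_\sigma$ to become active. The ratio of the two amounts diverges with $\sigma$ if $\gamma\le2$, and stays of order $D$ if $\gamma>2$. So only in the second case should strong noise be able to stop the spread of activity.

### B. Definition

We consider (1) on $\mathbb Z^d$, with independent standard Brownian motions $W_x$ and $\Delta\phi_x=\sum_{y\sim x}(\phi_y-\phi_x)$. Throughout, $a,D,\alpha>0$, $b=\alpha^{-1/2}$, and

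$$F(\phi)=-a\phi-\phi^3,\qquad G(\phi)=\Gamma(\phi)\,(1-\alpha\phi^2)^{1/2}.$$

The function $\Gamma$ is positive and $C^2$ on $(0,b]$, with $\Gamma(0)=0$. Both $\Gamma$ and $\Gamma\Gamma'$ are Lipschitz. We say that the noise has **order $\gamma\ge1$** if $\Gamma=\phi^\gamma H(\phi)$ with $H$ positive and $C^2$ on $[0,b]$. The GMS model is $\Gamma=\phi$.

Equation (1) means the Itô equation with the additional drift $\sigma^2GG'/2$. The total drift is Lipschitz and does not point out of $[0,b]$. The function $G$ is $\frac12$-Hölder and vanishes at $0$ and $b$. Under these conditions there is a unique strong solution in $[0,b]^{\mathbb Z^d}$ [13]. The same holds in a finite set of sites, with the field held at zero outside.

**Comparison.** Let $\phi$ be a solution and let $\xi$ take values in $[0,b]^{\mathbb Z^d}$. Suppose each $\xi_x$ either vanishes identically, or has noise $\sigma G(\xi_x)dW_x$ and drift at most the one prescribed by (1). If $\xi\le\phi$ initially, then $\xi\le\phi$ at all times. Indeed, the coupling increases with the neighbors, so the Yamada–Watanabe argument [14] gives

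$$E(\xi_x-\phi_x)_+(t)\le C\int_0^t\sup_yE(\xi_y-\phi_y)_+(s)\,ds,$$

and Gronwall's lemma applies.

Start from $\phi\equiv b$. By comparison, the law of the field decreases to the maximal stationary state, which is translation invariant. The order parameter is

$$m=m(\sigma)=\lim_{t\to\infty}E\phi_0(t).$$

The system is **ordered** if $m>0$. It is **disordered** if $m=0$, and then every solution tends to zero in mean at each site. A NIOT occurs between $\sigma<\sigma'$ if $m(\sigma)=0<m(\sigma')$, and a NIDT occurs in the opposite case.

Averaging the Itô equation removes the Laplacian and gives a weak-noise bound:

$$GG'\le K\phi\quad\text{and}\quad \sigma^2<2a/K\qquad\Longrightarrow\qquad m=0. \tag{3}$$

We fix $b_0\in(0,b)$ and $Q\ge1$ such that

$$0\le \phi G'/G\le Q\ \text{ on }(0,b_0],\qquad b_0/G(b_0)\le Q. \tag{4}$$

Such a pair exists for every noise considered below. For $0<c\le b_0$ put

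$$U(c)=\int_c^{b_0}\frac{ds}{G(s)},\qquad I(c)=\int_c^{b_0}\frac{s\,ds}{G(s)} .$$

Since $G\le C\phi$, we have $U(0+)=\infty$. Since $d(\phi/G)/dU=\phi G'/G-1$, condition (4) gives

$$\phi/G(\phi)\le Q\,[1+U(\phi)]\quad\text{on }(0,b_0]. \tag{5}$$

Finally, let $k=a+b^2+2dD$.

### C. Ordering results

**Proposition 1.** *There are absolute constants $\lambda,\lambda'>0$, and a constant $\omega>0$ depending only on $k$ and $Q$, with the following property. If some $c\in(0,b_0)$ satisfies*

$$1<U(c)<\omega\sigma,\qquad \sigma^2c<\lambda D\,U(c)\,I(c), \tag{6}$$

*then $m\ge\lambda' I(c)/U(c)$.*

*Proof.* **Step 1: constants.** Let $\delta\in(0,1)$ be the absolute percolation constant of Step 5. Let $X$ be a Brownian motion with unit drift, and $\rho$ the same motion reflected at $0$. We make three choices, in order.

(i) Let $\eta\le1/8$. Started at $1$, the process $\rho$ leaves $(0,2)$ through $0$ during $[1-2\eta,1-\eta]$ with probability at least $\eta/C_1$. This holds because the exit time has a continuous positive density. The oscillation of $X$ on an interval of length $2\eta$ reaches $1$ with probability at most $C_1e^{-1/(C_1\eta)}$. Fix $\eta$ so small that $N=\lceil\eta^{-2}\rceil$ satisfies

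$$(1-\eta/C_1)^N+3NC_1e^{-1/(C_1\eta)}\le\delta/2. \tag{7}$$

Put $\tau_0=\eta/(6N)$ and $\delta'=\delta/(18N)$.

(ii) Start $\rho$ at $0$, and stop it at time $\tau_0$ or on reaching $1$. Its occupation density is almost surely continuous on $[0,\infty)$ and positive at $0$ [14]. Choose $\zeta,\lambda_1\in(0,1)$ so that, with probability at least $1-\delta'$, this density is at least $\lambda_1$ on $[0,\zeta]$.

(iii) Decrease $\zeta$ so that $\rho$, started at $\zeta$, hits $0$ before time $\tau_0$ and before reaching $1$ with probability at least $1-\delta'$.

Now set

$$\lambda=\lambda_1\delta'/2,\qquad \omega=\zeta(4kQ)^{-1/2},\qquad V=U(c)/\zeta,\qquad T=V^2/\sigma^2 .$$

By (6), $V>1$ and $4kQT<1$.

**Step 2: one site.** Steps 2 and 3 apply both to the infinite system and to a finite one. In either case, for any neighbor $y$ of $x$,

$$F(\phi_x)+D\Delta\phi_x\ge-k\phi_x+D\phi_y. \tag{8}$$

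Extend $U$ by zero on $[b_0,b]$, and let $\Phi:[0,\infty)\to(0,b_0]$ be its inverse. In the time $\tau=t/T$, define

$$Y_x(\tau)=U(\phi_x(T\tau))/V,\qquad X_x(\tau)=\tau-\sigma W_x(T\tau)/V .$$

The $X_x$ are independent copies of $X$. Call $x$ *active* when $Y_x=0$.

While $0<Y_x\le3$, the chain rule together with (5) and (8) gives

$$dY_x\le dX_x-d\tau+\frac{kTQ(1+3V)}{V}\,d\tau\le dX_x .$$

Suppose that $Y_x(S)\le y_0\le1$ at a stopping time $S$. Integrating from the last zero of $Y_x$ after $S$, or from $S$ if there is none, we obtain

$$Y_x(\tau)\le\max\Big\{y_0+X_x(\tau)-X_x(S),\ \sup_{S\le r\le\tau}[X_x(\tau)-X_x(r)]\Big\}. \tag{9}$$

This is valid until the right side reaches $2$, since $Y_x$ cannot reach $3$ earlier. The right side is a copy of $\rho$ started at $y_0$.

**Step 3: transmission.** Let $x$ be active at a stopping time $S$, and condition on the past. We claim that a given neighbor $y$ is active at some time in $[S,S+2\tau_0]$ with probability at least $1-3\delta'$.

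We have $\phi_x\ge\Phi(VY_x)$ and $\int_0^{U(c)}\Phi(v)\,dv=I(c)$. By (9) and (ii), with probability at least $1-\delta'$,

$$\int_{TS}^{T(S+\tau_0)}\phi_x\,dt\ \ge\ T\lambda_1\int_0^\zeta\Phi(Vv)\,dv=\frac{\lambda_1TI(c)}{V}=:M. \tag{10}$$

Note that $M\ge\lambda_1U(c)I(c)/\sigma^2$.

Let $S'$ be the first time from $S$ on at which $\phi_y\ge c$. Before $S'$, the Itô drift of $\phi_y$ is at least $D\phi_x-kc$. This follows from (8) and from $GG'\ge0$ on $[0,b_0]$. Optional stopping at $\min(S',S+\tau_0)$ therefore gives

$$c\ \ge\ DM\,P\big(S'>S+\tau_0\text{ and (10) holds}\big)-kcT\tau_0 .$$

By (6), this probability is at most $2c/(DM)\le\delta'$. At time $S'$ we have $Y_y\le\zeta$. By (9) and (iii), $y$ then becomes active within time $\tau_0$, with probability at least $1-\delta'$. This proves the claim.

**Step 4: blocks.** Let $B_j=\{jN+1,\dots,(j+1)N\}\times\{0\}^{d-1}$. Call a block *filled* if $\phi\ge\Phi(V)$ on all its sites, that is, if $Y\le1$ there.

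For each $(j,n)$, run an auxiliary system in $\Lambda_j=B_{j-1}\cup B_j\cup B_{j+1}$, with zero field outside and with the same $W_x$. Start it at time $t=nT$ from $\Phi(V)$ on $B_j$ and from zero elsewhere. Call $(j,n)$ *open* if all three blocks are filled in this system at time $t=(n+1)T$.

Measure $\tau$ from the starting time. The pair $(j,n)$ is open if the following three events occur.

- Some site of $B_j$ is active during $[1-2\eta,1-\eta]$. By (9), (i) and independence, this fails with probability at most $(1-\eta/C_1)^N$.
- From the first such site, activity passes from neighbor to neighbor through $\Lambda_j$, each step taking time at most $2\tau_0$. There are fewer than $3N$ steps, so this takes time at most $\eta$. By Step 3 it fails with probability at most $9N\delta'=\delta/2$.
- Every $X_x$ with $x\in\Lambda_j$ oscillates by less than $1$ on $[1-2\eta,1]$.

Indeed, the first two events make each site active at some time in $[1-2\eta,1]$. The third event and (9) then give $Y_x(1)<1$. By (7), $(j,n)$ is open with probability at least $1-\delta$.

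**Step 5: percolation.** Openness of $(j,n)$ depends only on the Brownian increments in $\Lambda_j\times[nT,(n+1)T]$. The open sites thus form a field with dependence range two.

We use the following standard fact [11,15]. There is an absolute $\delta>0$ such that, for any such field with density at least $1-\delta$ and for every $n$, an open path with steps $(j,i)\to(j\pm1,i+1)$ joins row $0$ to $(0,2n)$ with probability at least $1/2$.

In the true system all blocks are filled at time $0$. By comparison, filling propagates along open paths. Hence $B_0$ is filled at time $2nT$ with probability at least $1/2$.

Given this, a fixed site of $B_0$ becomes active within a further time $T$ with probability at least $\eta/C_1$. It then satisfies (10) with probability at least $1/2$. By translation invariance,

$$\int_{2nT}^{(2n+2)T}E\phi_0(t)\,dt\ge\frac{\eta M}{4C_1}.$$

Letting $n\to\infty$ gives $m\ge\eta M/(8C_1T)=\lambda'I(c)/U(c)$, with $\lambda'=\eta\lambda_1\zeta/(8C_1)$. ∎

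### D. Disordering results

Upper bounds on $m$ come from test functions. Let $g$ be bounded on $[0,b]$, and absolutely continuous except for at most one downward jump at an interior point. Put

$$h(\phi)=\int_0^\phi g,\qquad \mathcal Lg=\frac{\sigma^2}{2}G\,(Gg)'+Fg .$$

In the Itô–Tanaka formula [14] the jump contributes a nonpositive term. Hence, for $s<t$,

$$Eh(\phi_0(t))-Eh(\phi_0(s))\le\int_s^tE\big[\mathcal Lg(\phi_0)+Dg(\phi_0)\Delta\phi_0\big]\,dt'. \tag{11}$$

For a Lipschitz function $f$, define

$$J_f(\phi)=\frac1{G(\phi)}\int_\phi^b\frac{f(s)}{G(s)}\,ds,\qquad\text{so that}\qquad G\,(GJ_f)'=-f .$$

The substitution $s=b-r(b-\phi)$ shows that $J_f$ is Lipschitz on every $[c,b]$ with $c>0$. The zero of $G$ at $b$ therefore causes no difficulty in (11). If $f\ge0$, then $J_f$ decreases on $(0,b_0]$, by (4).

For $p\ge1$ let $\kappa_p=(p-1)^{p-1}/p^p$, with $\kappa_1=1$. Then $\kappa_p\le1/p$, and

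$$v^{p-1}(w-v)_+\le\kappa_pw^p\qquad(v,w\ge0).$$

**Proposition 2.** *Let $p\ge1$, $c\in(0,b_0]$ and $A>0$, with $2dDA\kappa_p<1$. Put $f(\phi)=\min\{\phi^p,\ c^{p-1}\phi/\kappa_p\}$. Suppose that*

$$\sigma^2\Big(\frac G\phi\Big)^2\Big(\frac{\phi G'}G+p-1\Big)\le2\Big(a-\frac1A\Big)\quad\text{on }(0,c), \tag{12}$$

$$\frac2{\sigma^2}J_f\le Ac^{p-1}\quad\text{on }[c,b]. \tag{13}$$

*Then $E\phi_0(t)$ decays exponentially, so $m=0$.*

*Proof.* Take $g=A\phi^{p-1}$ on $[0,c)$ and $g=2J_f/\sigma^2$ on $[c,b]$. By (13), any jump at $c$ is downward, and

$$0\le g\le A\min(\phi,c)^{p-1}.$$

On $(0,c)$ we have $f=\phi^p$, and (12) with $F\le-a\phi$ gives $\mathcal Lg\le-f$. On $(c,b]$ we have $\mathcal Lg=-f+Fg\le-f$. For the coupling term,

$$g(v)(w-v)\le A\min\{\kappa_pw^p,\ c^{p-1}w\}=A\kappa_pf(w).$$

By translation invariance, the integrand in (11) is at most $-(1-2dDA\kappa_p)\,Ef(\phi_0)$.

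Since $h\le A\phi\min(\phi,c)^{p-1}\le Af$, the mean $Eh(\phi_0(t))$ decays exponentially. Finally, $h$ is bounded below by a positive multiple of $\phi^p$, and Jensen's inequality completes the proof. ∎

The next bound is useful inside the ordered phase. Let $\bar U(c)$ and $\bar I(c)$ be the integrals $U(c)$ and $I(c)$ with upper limit $b$. They differ from $U$ and $I$ by finite constants.

**Proposition 3.** *There is a constant $C$, independent of $\sigma$ and of $c\in(0,b_0]$, such that*

$$m\left[1-\frac{C\,\bar I(c)}{\sigma^2G(c)}\right]\le\frac{\bar I(c)}{\bar U(c)}. \tag{14}$$

*Proof.* Put $\bar m=\bar I(c)/\bar U(c)$, so that $\bar m>c$. Take $g=0$ on $[0,c]$, and $g=2J_f/\sigma^2$ on $[c,b]$ with $f(s)=s-\bar m$.

The function $\int_\phi^bf/G$ vanishes at $\phi=c$ and $\phi=b$. It first increases and then decreases. Thus $g$ is continuous and nonnegative, and

$$\mathcal Lg\le(\bar m-\phi)\,1_{\{\phi>c\}}\le\bar m-\phi .$$

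Divide (11) by $t$ and let $t\to\infty$. This gives

$$0\le\bar m-m+2dD\,\|g\|_\infty\,m .$$

On $[c,b_0]$ we have $g\le2\bar I(c)/(\sigma^2G(c))$. On $[b_0,b]$ we have $g\le C'/\sigma^2$. Since $\bar I(c)/G(c)$ is bounded away from zero, (14) follows. ∎

### E. Phase-diagram results

We write $\asymp$ for equality up to positive constant factors. For $\gamma>2$ define

$$r(\gamma)=\sup_{1\le p<\gamma-1}\frac{\gamma-1-p}{2(\gamma-1)\kappa_p}.$$

Taking $p=1$ shows that $r(\gamma)>0$. Taking $p=(\gamma-1)/2$ shows that $r(\gamma)\ge(\gamma-1)/8$ for $\gamma\ge3$. Therefore, **for any $d$, $a$ and $D$**, the condition

$$2dD/a<r(\gamma) \tag{15}$$

holds for all sufficiently large $\gamma$.

**1. Strong noise.**

**Theorem 1.** *Let the noise have order $\gamma$, and let $d\ge1$.*

*(a) If $1\le\gamma\le2$, then for all $a,D,\alpha>0$ the system is ordered at all large $\sigma$. As $\sigma\to\infty$,*

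$$m\asymp\begin{cases}1/\log\sigma,&\gamma=1,\\ \sigma^{-2(\gamma-1)/\gamma},&1<\gamma<2,\\ \sigma^{-1}(\log\sigma)^{3/2},&\gamma=2.\end{cases}$$

*(b) If $\gamma>2$ and (15) holds, the system is disordered at all large $\sigma$.*

*Proof.* (a) Take $c=Kc_\sigma$, with $c_\sigma$ as in the table. The last two columns hold up to factors independent of $K$, once $\sigma$ is large.

| | $c_\sigma$ | $U(c)$ | $I(c)$ |
|---|---|---|---|
| $\gamma=1$ | $\sigma^{-2}\log\sigma$ | $\log\sigma$ | $1$ |
| $1<\gamma<2$ | $\sigma^{-2/\gamma}$ | $c^{1-\gamma}$ | $1$ |
| $\gamma=2$ | $\sigma^{-1}(\log\sigma)^{1/2}$ | $1/c$ | $\log\sigma$ |

In each case $U(c)\to\infty$ and $U(c)=o(\sigma)$. Moreover,

$$\frac{\sigma^2c}{U(c)I(c)}\asymp K^\gamma,\qquad \frac{\bar I(c)}{\sigma^2G(c)}\le CK^{-\gamma}.$$

For small fixed $K$, Proposition 1 gives the lower bound. For large fixed $K$, Proposition 3 gives the upper bound.

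(b) By (15) we can choose $p\in[1,\gamma-1)$ and $A$ with

$$\frac{2(\gamma-1)}{a(\gamma-1-p)}<A<\frac1{2dD\kappa_p}.$$

The first inequality is exactly what allows a choice of $z$ with

$$\frac2{A(\gamma-1-p)}<z<\frac{2(a-1/A)}{\gamma-1+p}. \tag{16}$$

Define $c$ by $\sigma H(0)c^{\gamma-1}=\sqrt z$, so that $c\to0$ as $\sigma\to\infty$. The left side of (12) is at most $z(\gamma-1+p)+o(1)$, so (12) holds by (16).

It suffices to check (13) at $c$ and on $[b_0,b]$. Since $f\le\phi^p$ and $p<\gamma-1$,

$$\frac2{\sigma^2}J_f(c)\le(1+o(1))\,\frac{2c^{p-1}}{z(\gamma-1-p)}<Ac^{p-1}.$$

On $[b_0,b]$ we have $J_f\le Cc^{p-1}$, because $f\le c^{p-1}\phi/\kappa_p$. So (13) holds for large $\sigma$, and Proposition 2 applies. ∎

**2. The GMS model.**

Theorem 1 excludes a disordered phase at large $\sigma$ for the model (2). We now exclude one at intermediate $\sigma$ as well.

**Theorem 2.** *Let $\Gamma=\phi$, $d\ge1$ and $a,D,\alpha>0$. There is $\sigma_c\in[\sqrt{2a},\infty)$ such that $m=0$ for $\sigma<\sigma_c$ and $m>0$ for all $\sigma>\sigma_c$. In particular, there is no NIDT. Furthermore,*

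$$0<\liminf_{\sigma\to\infty}m\log\sigma\le\limsup_{\sigma\to\infty}m\log\sigma\le\frac{\pi}{4\sqrt\alpha}.$$

*Proof.* Write $\phi=b\,\mathrm{sech}\,u$. Then $G=b\,w(u)$, where $w(u)=\sinh u/\cosh^2u$. For $\nu>1$ define $\Psi:[0,b]\to[0,b]$ by

$$\Psi(b\,\mathrm{sech}\,u)=b\,\mathrm{sech}(\nu u),\qquad\Psi(0)=0 .$$

This map satisfies $\Psi(\phi)\le\phi$, $\Psi(b)=b$ and

$$G\,\Psi'=\nu\,G(\Psi). \tag{17}$$

We first show that $\Psi$ is convex. By (17), $\Psi'=\nu w(\nu u)/w(u)$. Hence

$$\frac{d}{du}\log\Psi'=\frac{\psi(\nu u)-\psi(u)}u,\qquad \psi(u)=\frac{uw'(u)}{w(u)}=u\coth u-2u\tanh u .$$

The inequality $u\ge\tanh u$ gives $\coth u-u/\sinh^2u\le\tanh u$. Therefore

$$\psi'(u)\le-\tanh u-2u\,\mathrm{sech}^2u<0 .$$

So $\Psi'$ decreases with $u$, and thus increases with $\phi$. It is continuous on $[0,b]$, with end values $0$ and $\nu^2$.

Let $\phi$ solve (1) with amplitude $\sigma$, starting from $b$, and put $\xi_x=\Psi(\phi_x)$. By Itô's formula and (17),

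$$d\xi_x=\Psi'(\phi_x)\big[F(\phi_x)+D\Delta\phi_x\big]dt+\nu\sigma\,G(\xi_x)\circ dW_x .$$

Convexity gives $\Psi'(\phi_x)\Delta\phi_x\le\Delta\xi_x$ and $\phi\Psi'\ge\Psi$. Together with $\Psi\le\phi$, the latter gives

$$\Psi'F=-(a+\phi^2)\,\phi\Psi'\le-(a+\Psi^2)\Psi=F(\Psi).$$

By comparison, $\xi$ lies below the solution with amplitude $\nu\sigma$. Jensen's inequality then yields

$$m(\nu\sigma)\ge\Psi(m(\sigma)).$$

The ordered set is therefore a half-line, and it is nonempty by Theorem 1. Since $GG'\le\phi$, (3) gives $\sigma_c\ge\sqrt{2a}$.

The lower asymptotic bound is Theorem 1(a). For the upper bound, use (14) with $c=\sigma^{-2}\log\sigma$. The bracket tends to $1$, while $\bar I(c)\to\pi b/2$ and $\bar U(c)=\mathrm{arcsech}(c/b)\sim2\log\sigma$. ∎

**3. A model with both transitions.**

For $\gamma>2$ and $0<\varepsilon\le b$, let

$$\Gamma_\varepsilon(\phi)=\phi\left(\frac{\phi}{\phi+\varepsilon}\right)^{\gamma-1}. \tag{18}$$

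This noise is purely multiplicative and has order $\gamma$. It differs uniformly little from that of GMS, since $0\le\phi-\Gamma_\varepsilon\le(\gamma-1)\varepsilon$.

**Theorem 3.** *Let $d\ge1$ and $a,D,\alpha>0$, and let $\gamma>2$ satisfy (15). There are positive constants $\sigma_1,K_1,K_2$, independent of $\varepsilon$, such that the model (18) is*

- *disordered for $\sigma<\sqrt{2a}$;*
- *ordered for $\sigma_1\le\sigma\le K_1\,\varepsilon^{-(\gamma-1)/(\gamma-2)}$;*
- *disordered for $\sigma\ge K_2\,\varepsilon^{-(\gamma-1)/(\gamma-2)}$.*

*For every sufficiently small $\varepsilon$ it therefore has a NIOT followed by a NIDT. Its last transition occurs at $\sigma\asymp\varepsilon^{-(\gamma-1)/(\gamma-2)}$.*

For example, the parameters used in [4] are covered by $\gamma=4$ in $d=1$ ($a=1$, $D=0.2$), and by $\gamma=15$ in $d=2$ ($a=D=1$). To check (15), take $p=2$ and $p=7$, respectively.

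*Proof.* With $q=\phi/(\phi+\varepsilon)$ we have

$$\Gamma_\varepsilon'=\gamma q^{\gamma-1}-(\gamma-1)q^\gamma\le1,\qquad 1\le\phi\Gamma_\varepsilon'/\Gamma_\varepsilon\le\gamma .$$

Thus $GG'\le\phi$, and (3) gives the first statement. Also, (4) holds with $b_0=b/2$ and $Q=2\cdot3^{\gamma-1}$ for every $\varepsilon\le b$. In particular, $\omega$ does not depend on $\varepsilon$.

*Order.* For $c\le b/4$ we have, uniformly in $\varepsilon$,

$$I(c)\ge b/4,\qquad U(c)\le C\big[\log(b/c)+(\varepsilon/c)^{\gamma-1}\big].$$

Put $c'=\lambda D\omega b/(16\sigma)$. If $\sigma$ exceeds a large constant $\sigma_1$ and $\varepsilon^{\gamma-1}\sigma^{\gamma-2}$ is below a small constant, then $c'\le b/4$, $\omega\sigma/2>1$ and $U(c')\le\omega\sigma/2$.

Define $c$ by $U(c)=\omega\sigma/2$. Then $c\le c'$, and so

$$\sigma^2c\le\lambda D\omega b\sigma/16<\lambda D\,U(c)\,I(c).$$

Proposition 1 gives the second statement.

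*Disorder.* Take $p,A,z$ as in (16), and let $\sigma\ge K\varepsilon^{-(\gamma-1)/(\gamma-2)}$. The limits below are taken as $K\to\infty$, and are uniform in $\varepsilon\le b$ and in such $\sigma$.

Define $c$ by $\sigma\Gamma_\varepsilon(c)/c=\sqrt z$. Then

$$c/\varepsilon\asymp\sigma^{-1/(\gamma-1)}\to0,\qquad \sigma c\asymp\varepsilon\,\sigma^{(\gamma-2)/(\gamma-1)}\to\infty .$$

Since $\Gamma_\varepsilon/\phi$ increases and $\phi G'/G\le\gamma$, (12) follows from (16).

For (13), fix a small $\theta>0$ and split the integral defining $J_f(c)$ at $\theta\varepsilon$. On $[c,\theta\varepsilon]$ we have $G(s)=(1+O(\theta))\,s^\gamma/\varepsilon^{\gamma-1}$. This part contributes to $2J_f(c)/\sigma^2$ at most

$$(1+O(\theta))\,\frac{2c^{p-1}}{z(\gamma-1-p)} .$$

On $[\theta\varepsilon,b]$ we have $f/G\le C_\theta\,c^{p-1}(1-\alpha s^2)^{-1/2}$. This part contributes at most

$$\frac{C_\theta'\,c^{p-1}}{\sigma^2G(c)}=O\Big(\frac{c^{p-1}}{\sigma c}\Big)=o(c^{p-1}).$$

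By (16), inequality (13) holds at $c$ if $\theta$ is small and $K$ is large. On $[b/2,b]$ we have $J_f\le Cc^{p-1}$ uniformly in $\varepsilon$, so (13) holds there too. Proposition 2 gives the third statement. ∎

**4. Repeated reentrance.**

**Theorem 4.** *Let $d\ge1$ and $a,D,\alpha>0$. There are functions $\Gamma$ as in Sec. II B, arbitrarily close to $\phi$ in the uniform norm, for which the system has infinitely many NIOTs and infinitely many NIDTs as $\sigma$ increases.*

*Proof.* Fix $\gamma>2$ satisfying (15). For a finite or infinite sequence with $0<s_1\le b$ and $0<s_{j+1}\le s_j/2$, let

$$\Gamma(\phi)=\phi\prod_{j}\big(1+s_j/\phi\big)^{(-1)^j(\gamma-1)} .$$

With $q_j=s_j/(\phi+s_j)$, the local exponent is

$$e(\phi):=\frac{\phi\Gamma'}{\Gamma}=1+(\gamma-1)(q_1-q_2+q_3-\cdots).$$

The $q_j$ decrease, and $\phi q_j'=-q_j(1-q_j)$. Grouping consecutive terms gives

$$1\le e\le\gamma,\qquad|\phi e'|\le\gamma-1,\qquad \phi\,(1+s_1/\phi)^{1-\gamma}\le\Gamma\le\phi .$$

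Hence $\Gamma'$ and $(\Gamma\Gamma')'=(\Gamma/\phi)^2(2e^2-e+\phi e')$ are bounded, so $\Gamma$ is admissible. Also $|\Gamma-\phi|\le(\gamma-1)s_1$.

For the whole family, (4) holds with $b_0=b/2$ and $Q=2\cdot3^{\gamma-1}$. Since $\Gamma/\phi$ is nondecreasing, (12) follows for every member from

$$\sigma^2\big(\Gamma(c)/c\big)^2(\gamma-1+p)<2(a-1/A). \tag{19}$$

Let $\Gamma_{(n)}$ be the function with $n$ factors. It has order $1$ for even $n$, and order $\gamma$ for odd $n$.

Choose $s_1$ as small as desired, and suppose $s_1,\dots,s_n$ have been chosen. The proof of Theorem 1 gives an amplitude $\sigma^{(n)}>\sigma^{(n-1)}+1$, where $\sigma^{(0)}=0$, and a level $c_n$ with the following property. For even $n$, $\Gamma_{(n)}$ satisfies (6). For odd $n$, it satisfies (19), and (13) with a strict uniform margin.

These conditions involve only the values of $\Gamma$ on $[c_n,b]$. They persist when $\Gamma/\Gamma_{(n)}$ is uniformly close to $1$ there. For every continuation of the sequence,

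$$\big|\log(\Gamma/\Gamma_{(n)})\big|\le(\gamma-1)\log(1+s_{n+1}/c_n)\quad\text{on }[c_n,b].$$

We can therefore choose $s_{n+1}$ so small that the conditions hold for all continuations. By Propositions 1 and 2, the infinite product is ordered at $\sigma^{(n)}$ for every even $n\ge2$, and disordered for every odd $n$. ∎

## III. Conclusions

Purely multiplicative noise can first order and then disorder a lattice system in every dimension, including $d=1$. The cutoff $(1-\alpha\phi^2)^{1/2}$ does not achieve this. It makes the order parameter of the GMS model tend to zero as $1/\log\sigma$, in line with the slow mean-field decay noted in [4,5], but the ordered phase persists at every finite $\sigma>\sigma_c$. The NIDT reported in those works is thus absent from the continuous-time equation on the infinite lattice.

Disorder at strong noise requires an order of vanishing larger than two. In the model (18), the NIDT moves to infinity as $\varepsilon^{-(\gamma-1)/(\gamma-2)}$ when the GMS noise is restored. The linearization of that model at $\phi=0$ is noiseless and stable for every $\sigma$, so its ordered phase does not arise from a linear instability.

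We have not determined the critical exponents of these transitions. Two further questions remain open: whether the model (18) has exactly two transitions, and which phase prevails at strong noise when $\gamma>2$ and (15) fails.
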